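\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\nexptime}{\textsc{NExpTime}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rel}{\mathsf{Rl}}
\newcommand{\prog}{\mathsf{Prog}}
\newcommand{\reach}{\texttt{Reach}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\AB}{\mathtt{AB}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\arw}{\mathsf{arw}}
\newcommand{\due}{\mathit{due}}
\newcommand{\last}{\mathit{last}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Classification of Context Bounds for TSO with an Infinite Data Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study context bounded reachability for concurrent programs under total store ordering (TSO) with an infinite data domain and gap-order tests. Abdulla, Atig, Furbach and Garg proved that the problem is \pspace\ complete if, in each context, a single thread executes all operations and performs all memory updates. We allow each context to have any set of executing threads and any set of updating threads, and we determine exactly which sequences of such contexts have a decidable reachability problem.

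When the number of contexts is part of the input, every such notion of context that is symmetric in the threads is \pspace\ complete, \expspace\ complete or undecidable. In particular, it suffices to bound only the switches of the updating thread, or only those of the executing thread. Both problems are \expspace\ complete, while mixing the two kinds of context is undecidable. With (dis)equality tests alone, all three problems are \nexptime\ complete.
\end{abstract}

\section{Introduction}

Under the TSO memory model of x86 processors, a write takes effect in two steps. The thread first executes the write \emph{operation}, which places the value in a FIFO buffer. A later \emph{update} moves the value to the shared memory. For finite data, state reachability is decidable but not primitive recursive \cite{ABBM10}. Protocols with tickets or time stamps need an infinite data domain, and Abdulla, Atig, Furbach and Garg \cite{AAFG24} showed that reachability then becomes undecidable. They recovered decidability by bounding the number of contexts \cite{QR05}. Their main theorem states that context bounded reachability is \pspace\ complete for equality, order and gap tests.

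In a context of \cite{AAFG24}, one thread executes all operations and performs all updates. We call this notion $\CB$. It lets only boundedly many values pass between threads, so a producer that hands $m$ values to a consumer, one after another, needs at least $m$ contexts. The authors ask how more expressive under-approximations affect decidability and complexity. Two candidates are known from the finite-data setting \cite{ABP14}. In a \emph{memory-centric} context ($\MC$), one thread updates and all threads may execute. In a \emph{processor-centric} context ($\PC$), one thread executes and all threads may update. Under either notion, the producer and the consumer need at most two contexts, whatever the value of $m$.

In this paper, we answer the question for every notion of context that prescribes who may execute and who may update. We call a sequence of such prescriptions a \emph{schedule}, and we associate an edge-coloured \emph{flow graph} with it. Reachability under a fixed schedule is \pspace\ complete if the graph can be dismantled by deleting vertices whose edges all have one colour. Otherwise it is undecidable (Theorem~\ref{thm:schedules}). The flow graphs of $\CB$ have no edges at all.

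If the number $k$ of contexts is part of the input, the complexity depends on three kinds of context. In a \emph{fork}, two threads watch the updates of a third. In a \emph{join}, one thread watches the updates of two others. In a \emph{loop}, some thread both watches and is watched. Theorems~\ref{thm:disciplines} and~\ref{thm:equality} give the following table, where all complexity entries are completeness results.

\begin{center}
\begin{tabular}{l|c|c}
Contexts allowed & \ with order tests\ \ & \ with $=,\neq$ only\\ \hline
no loop, no fork, no join (e.g.\ $\CB$) & \pspace & \pspace\\
no loop, one of fork and join (e.g.\ $\MC$, $\PC$)\ \ & \expspace & \nexptime\\
no loop, fork and join (e.g.\ $\MC\cup\PC$) & undecidable & \nexptime\\
a loop & undecidable & see Section~\ref{sec:equality}
\end{tabular}
\end{center}

For the relations considered in the main theorem of \cite{AAFG24}, the classification is complete. For pure (dis)equality, one kind of loop remains open.

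The upper bound cannot replace the buffers by finitely many variables, since unboundedly many buffered values may be read. Instead, we cut a run into pieces whose communication forms a forest, and we simulate all pieces side by side. About $4^k$ pieces suffice, and an exponential dependence on $k$ is necessary.

\section{Related Work}

The closest work is \cite{AAFG24}, from which we take the program model and the abstraction of values to their relative order. We know of no other decidability result for a fixed set of TSO threads that exchange values from an infinite domain. The idea of guessing, for each write, the context in which it reaches the memory is due to Atig, Bouajjani and Parlato \cite{ABP11}. The same authors introduced processor-centric and memory-centric contexts for finite data \cite{ABP14}. Under sequential consistency, the analogue of $\MC$ is stage bounding \cite{ABKS14}.

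The paper \cite{AAFGHKS23} treats parameterized TSO programs whose threads have unbounded data types. The paper \cite{AANKS26} treats parameterized register machines without store buffers, and finds that globally fresh values cause undecidability. Order tests play a similar role here. The paper \cite{CP26} obtains under-approximations of weak memory programs over finite data by bounding treewidth.

For processes with perfect FIFO channels, it is known that forest topologies can be simulated by handshakes, while cycles cause undecidability \cite{LMP08,HLMS12}. A related classification for mixed lossy and perfect channels is given in \cite{CS08}. We use both halves of this idea. In our setting, however, the topology is not given. Many contexts share one buffer, a buffer's content may be divided between contexts at arbitrary points, and cycles in the flow graph are harmless unless their colours alternate. Our dismantling condition is a known acyclicity notion for edge-coloured graphs \cite{GJSWY17}.

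Linking messages by data in order to detect losses goes back to \cite{AAA16}, which also decides bounded-phase reachability for lossy channels with equality tests. A phase there consists only of sends or only of receives, whereas our contexts do both. Section~\ref{sec:equality} builds on the load-buffer view of TSO \cite{AABN18} and on simple regular expressions \cite{ACBJ04}.

\section{Total Store Order (TSO)}\label{sec:tso}

The data domain $\D$ is $\mathbb N$ or $\mathbb R$. We write $x<_n y$ for $x+n<y$ and $x\le_n y$ for $x+n\le y$, with $n\in\mathbb N$ given in binary. Programs use relations from a set
\[
\Rel\subseteq\Rel_{\le n}=\{=,\neq,<,\le,<_n,\le_n\mid n\in\mathbb N\}.
\]
We call $\Rel$ \emph{ordered} if it contains $<$, some $<_n$, or some $\le_n$ with $n\ge1$. In particular, $\Rel_{\le n}$ is ordered.

\paragraph{Programs.}
A program $\prog$ has a finite set $\T$ of threads and a finite set $\X$ of shared variables. A thread is a finite automaton with private registers. Its transitions carry \emph{operations}: a copy $r:=r'$, an arbitrary choice $r:=\circledast$, a test of a relation in $\Rel$ on two registers, a read $\rd(x,r)$, a write $\wt(x,r)$, or an atomic read write $\arw(x,r,r')$.

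\paragraph{TSO Semantics.}
A configuration consists of the states and register values of the threads, the memory, and one buffer in $(\X\times\D)^*$ per thread. Initially all values are $0$ and all buffers are empty. A step is an operation or an update of some thread $t$. A write appends a pair to the buffer of $t$. An \emph{update} removes the oldest pair from that buffer and stores it in the memory. A read of $x$ returns the \emph{view} of $t$ on $x$. This is the newest value for $x$ in the buffer of $t$ if there is one, and the value in the memory otherwise. The operation $\arw(x,r,r')$ requires that the buffer of $t$ is empty and that $x$ has the value of $r$. It stores the value of $r'$ in $x$ directly.

\paragraph{Schedules.}
A \emph{type} is a pair $(A,U)$ of sets of threads. A possibly empty sequence of steps is a \emph{context} of this type if its operations belong to threads in $A$, its updates to threads in $U$, and its $\arw$ operations to threads in $A\cap U$. A \emph{schedule} is a sequence $\sigma=(A_1,U_1)\cdots(A_k,U_k)$. A run \emph{follows} $\sigma$ if it is a concatenation of $k$ contexts of these types. We always assume that $A_1\cup\dots\cup A_k\ne\emptyset$ and
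\begin{equation}\label{eq:trim}
U_j\subseteq A_1\cup\dots\cup A_j\qquad\text{for all } j.
\end{equation}
Any other thread has an empty buffer in context $j$ and can be removed from $U_j$.

A \emph{target} prescribes states for some of the threads. The problem $\sigma$-\reach\ asks, given a program and a target, whether some run that follows $\sigma$ ends in the target.

\paragraph{The Flow Graph.}
The \emph{receivers} and the \emph{senders} of context $j$ are
\[
R_j=\{t\in A_j\mid U_j\not\subseteq\{t\}\},\qquad
S_j=\{t\in U_j\mid A_j\not\subseteq\{t\}\}.
\]
Thus a receiver can watch the updates of another thread, and the updates of a sender can be watched by another thread. The \emph{flow graph} $G_\sigma$ is an undirected multigraph on $\{1,\dots,k\}$. It has an edge of colour $t$ between $i$ and $j$ whenever $i\le j$, $t\in R_i$ and $t\in S_j$.

We call $\sigma$ \emph{loop-free} if $R_j\cap S_j=\emptyset$ for all $j$. We call it \emph{reducible} if it is loop-free and $G_\sigma$ can be emptied by repeatedly deleting a vertex whose remaining edges, if any, all have the same colour. A deletable vertex stays deletable, so this can be checked greedily in polynomial time.

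\paragraph{Disciplines.}
A \emph{discipline} $\K$ is a set of types that contains $(\{t\},\{t\})$ and is closed under renaming threads and under shrinking $A$ and $U$. The problem $\K(k)$-\reach\ takes a program, a state of one thread, and $k$ in unary. It asks whether the state is reachable under some schedule of $k$ types from $\K$. Membership of $(A,U)$ in $\K$ is a downward closed property of the triple $(|A\cap U|,|A\setminus U|,|U\setminus A|)$. By Dickson's lemma it is decidable in polynomial time.

The smallest discipline is $\CB$. The discipline $\MC$ consists of the types with $|U|\le1$, and $\PC$ of those with $|A|\le1$. We single out three kinds of type:
\begin{itemize}
\item a \emph{fork} is a type $(\{a,b\},\{s\})$ with $a,b,s$ distinct;
\item a \emph{join} is a type $(\{s\},\{a,b\})$ with $a,b,s$ distinct;
\item a \emph{loop} is a type $(\{t,r\},\{t,s\})$ with $t\notin\{r,s\}$, where $r=s$ is allowed.
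\end{itemize}

\begin{lemma}\label{lem:types}
The type $(A_j,U_j)$ can be shrunk to a loop if and only if $R_j\cap S_j\neq\emptyset$. Suppose that $R_j\cap S_j=\emptyset$ and $a\neq b$. If $a,b\in R_j$, then $U_j\setminus\{a,b\}\ne\emptyset$, so the type can be shrunk to a fork. If $a,b\in S_j$, then $A_j\setminus\{a,b\}\ne\emptyset$, so it can be shrunk to a join.
\end{lemma}
\begin{proof}
The first claim restates the definitions. Let $a,b\in R_j$ and pick $s\in U_j\setminus\{a\}$. Since $a\in A_j\setminus\{s\}$, we have $s\in S_j$, and hence $s\neq b$. The last claim is symmetric. \qed
\end{proof}

\section{A Stream Protocol}\label{sec:stream}

The following producer--consumer protocol shows what the new contexts can express, and it underlies our lower bounds. Let $\Rel$ be ordered, and let $\prec$ be a relation that witnesses this. Then $d\prec d'$ implies $d<d'$, and $d\prec d'$ holds whenever $d'-d$ is large enough.

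A \emph{stream} has one writer and one or more readers, all different from the writer. It has its own shared variables $y$, $z$, and $x_a$ for each letter $a$ of a finite alphabet. Below, $0$ denotes a register that is never changed, and $p$ is initially $0$.

\begin{center}
\begin{tabular}{lll}
writer\quad & open: & $d:=\circledast;\ \ 0\prec d;\ \ \wt(z,d)$\\
 & send $a$: & $d':=\circledast;\ \ d\prec d';\ \ \wt(y,p);\ \ \wt(x_a,d');\ \ p:=d;\ \ d:=d'$\\[2pt]
reader & open: & $\rd(z,v);\ \ 0\prec v$\\
 & receive $a$:\quad & $\rd(x_a,v');\ \ v\prec v';\ \ \rd(y,v'');\ \ v''\prec v;\ \ v:=v'$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:stream}
In every TSO run, the letters received by a reader form a prefix of the letters sent. When a reader reads $y$ in a successful $i$-th receive, no reader has received more than $i$ letters.
\end{lemma}
\begin{proof}
Let $0=d_{-1}<d_0<d_1<\cdots$, where $d_0,d_1,\dots$ are the values chosen by the writer. The $l$-th send, of a letter $a_l$, writes $d_{l-2}$ to $y$ and then $d_l$ to $x_{a_l}$. By induction, $v=d_{i-1}$ before the $i$-th receive. If it receives $a$, the first test shows that $v'=d_l$ for some $l\ge i$ with $a_l=a$. Buffers are FIFO, so the last update of $y$ before the second read stems from a send $l'\ge l$. The second test gives $d_{l'-2}<d_{i-1}$, that is, $l'\le i$. Hence $l=l'=i$, and no write of a later send has reached the memory. \qed
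\end{proof}

Conversely, suppose the writer chooses its values far apart. We can \emph{play} the stream by performing the updates of one send, letting all readers receive the letter, and repeating. Opening is treated like a first letter. A stream of any length can be played in one context $(A,U)$, provided that its readers are in $A$, its writer is in $U$, and it is at the front of the writer's buffer.

Unless stated otherwise, a stream carries one word followed by an end marker. A \emph{task} is a piece of code that reads some streams up to their end markers and writes other streams. It sends its final end marker only after all its checks have succeeded. A thread can also keep Boolean variables. Each is stored as two registers that hold $0$ and some $d\succ0$ in one order or the other, and it is tested with $\prec$.

\section{State Reachability under Irreducible Schedules}\label{sec:undec}

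\begin{theorem}\label{thm:undec}
If $\Rel$ is ordered and $\sigma$ is not reducible, then $\sigma$-\reach\ is undecidable.
\end{theorem}

We give two reductions. Neither uses $\arw$. Both map positive instances to programs that reach the target under $\sigma$, and negative instances to programs that do not reach it by any TSO run.

\paragraph{Schedules with a Loop.}
Let $t\in R_j\cap S_j$, $r\in A_j\setminus\{t\}$ and $s\in U_j\setminus\{t\}$. We reduce from state reachability of a finite automaton with one perfect FIFO queue, which is undecidable \cite{BZ83}. Its transitions are labelled $!a$ (enqueue) or $?a$ (dequeue). We use a stream $c$ written by $s$ and a stream $c'$ written by $t$.

If $r=s$, this thread simulates the automaton. It enqueues by sending on $c$ and dequeues by receiving from $c'$, while $t$ copies $c$ to $c'$. No end markers are needed. By Lemma~\ref{lem:stream}, every TSO run simulates a correct queue. Conversely, every run of the automaton can be simulated in context $j$ by playing the letters of $c$ at once and those of $c'$ on demand.

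If $r\ne s$, thread $s$ guesses a path from the initial to the final state and sends its labels on $c$. Thread $t$ reads $c$ and sends $a$ on $c'$ for each label $!a$. Thread $r$ also reads $c$. It guesses each label in advance, and before receiving $?a$ from $c$ it receives $a$ from $c'$. The target is that $r$ has received the end marker of $c$.

Suppose the target is reached, and let the $m$-th dequeue be the $i$-th label. Thread $r$ receives the $m$-th letter of $c'$ before it receives this label. By Lemma~\ref{lem:stream}, the $m$-th enqueue has the same letter and is among the first $i$ labels. So the path is a run of the automaton. Conversely, given such a run, $s$ writes all of $c$ at the start of the first context in which it executes. By \eqref{eq:trim}, this is not later than context $j$. In context $j$ we play $c$, and before each label $?a$ we play one letter of $c'$.

\paragraph{Finding a Cycle.}
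Now let $\sigma$ be loop-free and not reducible. The deletion process stops at a nonempty subgraph in which every vertex has edges of two colours. Walk in this subgraph, changing colour at every vertex, until an edge is repeated in the same direction. This yields a closed walk in which cyclically consecutive edges have different colours.

Call each visit of the closed walk to a vertex $j$ a \emph{station} in context $j$. A station has two \emph{ports}, one for each adjacent edge of the walk, and their colours differ. A port of colour $t$ is \emph{outgoing} if $t\in R_j$ and \emph{incoming} if $t\in S_j$. Order the stations linearly, in a way compatible with their contexts.

The walk matches every outgoing port with an incoming port of the same colour in a strictly later context. Therefore the $m$-th outgoing port of colour $t$ lies in a strictly earlier context than the $m$-th incoming one. Discard the old matching, and \emph{link} these two ports instead, for all $m$ and $t$. Every station has two links, so the stations form disjoint cycles. Keep one cycle. Its links of any one colour end in the same order in which they start.

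\paragraph{Reduction from Post's Correspondence Problem.}
Given morphisms $g$ and $h$, it is undecidable whether $g(w)=h(w)$ for some nonempty word $w$ \cite{Post46}. Each link of colour $t$ becomes a stream written by $t$. A station in context $j$ gets the following tasks.
\begin{itemize}
\item If one port is incoming and the other is outgoing with colour $t$, then $t$ copies the incoming stream to the outgoing one.
\item If both ports are incoming, with colours $a,b$, then a thread $r\in A_j\setminus\{a,b\}$ checks that the two streams carry the same word.
\item If both ports are outgoing, with colours $a,b$, then a thread $s\in U_j\setminus\{a,b\}$ writes an arbitrary word on an auxiliary stream. Threads $a$ and $b$ copy this word to their outgoing streams.
\end{itemize}
The threads $r$ and $s$ exist by Lemma~\ref{lem:types}. The first station is of the third kind, and we modify it. Its auxiliary word $w$ must be nonempty, $a$ outputs $g(w)$, and $b$ outputs $h(w)$.

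Each thread runs its tasks in the order of the stations, except for the tasks that write auxiliary streams. To place these, list all streams of $s$ in the order of the stations that read them. A station reads at most one of them. The task for an auxiliary stream comes directly after the task that writes the preceding stream in this list, or at the very beginning if there is none. In this way, every thread writes its streams in the order in which they are read. The target is that all threads have finished.

If the target is reached, then by Lemma~\ref{lem:stream} every station except the first has the same word on its two links. Going around the cycle gives $g(w)=h(w)$.

Conversely, let $w$ be a solution and let every link carry $g(w)$. We process the stations in order, each in its own context. After a station, its threads run the auxiliary tasks that follow. An auxiliary task at the very beginning of $s$ is run at the start of the first context in which $s$ executes, which is early enough by \eqref{eq:trim}. When we reach a station, the streams that it reads are complete and at the front of their buffers. Their writers are in $U_j$ and their readers are in $A_j$, so we can play them. The resulting run follows $\sigma$ and reaches the target. This proves Theorem~\ref{thm:undec}.

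\section{Context Bounded Analysis}\label{sec:cb}

We first show that forks or joins alone let $O(m)$ contexts simulate space $2^m$. We then prove a matching upper bound for all reducible schedules.

\subsection{Lower-bound}\label{sec:lower}

\begin{theorem}\label{thm:hard}
If $\Rel$ is ordered and $\K$ contains a fork or a join, then $\K(k)$-\reach\ is \expspace\ hard, already for three threads.
\end{theorem}
\begin{proof}
We reduce from the following \expspace\ complete tiling problem \cite{vEB97}. The input consists of a finite set of tiles, horizontal and vertical compatibility relations, two tiles $\theta_0,\theta_1$, and $m\ge1$ in unary. The question is whether, for some $h\geq 1$, there is a compatible tiling with $h$ rows and $2^m$ columns that starts with $\theta_0$ at the top left and ends with $\theta_1$ at the bottom right.

We write a tiling row by row and mark the letters of the top row. Let $L_{\mathrm{row}}$ be the set of words whose length is a positive multiple of $2^m$, in which exactly the first $2^m$ letters are marked, and which satisfy the horizontal and corner conditions. A task with an $m$-bit counter can generate or check this language. Let $L_{\mathrm{col}}$ be the regular set of words in which each unmarked letter is vertically compatible with its predecessor.

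Number positions from $0$. For a word $w$ of even length, let $\pi(w)$ list the letters at even positions and then those at odd positions. Iterating $\pi$ transposes a matrix, as observed by Stone \cite{Stone71}. Indeed, for $|w|=h2^m$ and $l\le m$, induction on $l$ shows that $\pi^l$ moves the letter in row $i$ and column $c$ to position
\[
(c\bmod 2^l)\,h\,2^{m-l}+i\,2^{m-l}+\lfloor c/2^l\rfloor .
\]
For $l=m$ this is $ch+i$. Hence a tiling exists if and only if $\pi^m(w)\in L_{\mathrm{col}}$ for some $w\in L_{\mathrm{row}}$.

Suppose that $\K$ contains a fork. In a context $(\{s\},\emptyset)$, thread $s$ writes some $w\in L_{\mathrm{row}}$. Then come $m$ rounds, each with fresh streams. In a context $(\{a,b\},\{s\})$, threads $a$ and $b$ read the current word, and copy its even and its odd positions, respectively. In two contexts $(\{s\},\{a\})$ and $(\{s\},\{b\})$, thread $s$ concatenates their outputs. So each round applies $\pi$. In a last context $(\{a\},\{s\})$, thread $a$ checks membership in $L_{\mathrm{col}}$ and enters the target state.

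Suppose that $\K$ contains a join. Now $s$ starts with a word in $L_{\mathrm{col}}$. It splits each word that it writes, except the last one, into two streams at a guessed point. In contexts $(\{a\},\{s\})$ and $(\{b\},\{s\})$, thread $a$ copies the first stream and $b$ copies the second. In a context $(\{s\},\{a,b\})$, thread $s$ interleaves the two copies letter by letter and checks that their lengths agree. So each round applies $\pi^{-1}$. After $m$ rounds, $a$ checks membership in $L_{\mathrm{row}}$.

Both programs have polynomial size. If a tiling exists, they reach the target in $3m+2$ contexts from $\K$. If they reach the target, a tiling exists by Lemma~\ref{lem:stream}. \qed
\end{proof}

\subsection{Upper-bound}\label{sec:upper}

Let $\Rel\subseteq\Rel_{\le n}$ be arbitrary, and let $\sigma$ be loop-free. We first replace the buffers by channels between contexts. For reducible $\sigma$, we then eliminate the channels, and finally the data.

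\paragraph{Construction of the Abstract Machine.}
Call a thread $t\in A_j\setminus R_j$ \emph{isolated} in context $j$. This means that $U_j\subseteq\{t\}$. The machine $\AB$ passes through a fixed sequence of \emph{parts}. Context $j$ contributes one \emph{prelude} for each isolated thread, followed by a \emph{main part}. In a prelude, only its thread executes operations, and there are no updates. In main part $j$, the threads in $R_j$ execute operations and those in $U_j$ perform updates.

The machine stores the thread states, the registers and the memory. For the newest write of $t$ on $x$, it also stores the value $\last(t,x)$ and the context $\due(t,x)$ in which this write will be updated. Initially $\due(t,x)=0$. For $t\in U_l\setminus S_l$, it keeps a list $L(t,l)$ with at most one write per variable. Copies, choices and tests work as usual. The other steps in context $j$ are as follows.
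\begin{itemize}
\item A \emph{write} of $t$ on $x$ guesses its due context $l\ge j$, with $t\in U_l$ or $l=\infty$. We require $l\geq\due(t,y)$ for all $y$. The write sets $\last(t,x)$ and $\due(t,x)$. If $t\in S_l$, it is sent on a FIFO \emph{channel} $(t,j,l)$. If $t\in U_l\setminus S_l$, it is appended to $L(t,l)$, and any older entry for $x$ is deleted from that list. If $l=\infty$, it is stored nowhere else.
\item An \emph{update} of $t\in S_j$ receives a write from a channel $(t,i,j)$, where $i$ may not decrease during the part. An update of $t\in U_j\setminus S_j$ removes the first entry of $L(t,j)$. In both cases the write is stored in the memory. The main part may end only when all lists $L(t,j)$ are empty.
\item A variable $x$ is \emph{pending} for $t$ if $\due(t,x)>j$, or if $\due(t,x)=j$ and either $t\in S_j$ or $x$ occurs in $L(t,j)$. The view of $t$ on $x$ is $\last(t,x)$ if $x$ is pending, and the value in the memory otherwise. A \emph{read} returns the view.
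\item An $\arw$ requires $t\in U_j$. In a main part, it also requires that no variable is pending for $t$, and it acts on the memory directly. In a prelude, it tests the view and then issues a write that is due in $j$.
\end{itemize}
A run is \emph{accepting} if it completes all parts and ends in the target with empty channels. By a \emph{state} of $\AB$ we mean everything except the channel contents. A state consists of polynomially many bits and data values.

\begin{lemma}\label{lem:ab}
For loop-free $\sigma$, the target is reachable under $\sigma$ if and only if $\AB$ has an accepting run.
\end{lemma}

The proof is in Appendix~\ref{app:ab}. We note two properties of $\AB$, both of which use $R_j\cap S_j=\emptyset$.
\begin{itemize}
\item[(F1)] All sends on a channel occur in one part, and all receives in one later part. For a channel $(t,j,j)$, this holds because $t\in S_j$ executes in a prelude.
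\item[(F2)] Within a part, steps on two different channels of the same thread are not interleaved. A thread either only sends or only receives in a part, and the due contexts and the indices $i$ do not decrease.
\end{itemize}
Let $H$ be the graph whose vertices are the parts and whose edges are the channels, coloured by their threads. Its edges between main parts are those of $G_\sigma$, and all edges at a prelude have one colour. So for reducible $\sigma$ we can delete the preludes first and then the main parts. The \emph{rank} of a part is its place in this deletion order. We obtain a third property.
\begin{itemize}
\item[(F3)] All edges from a part to parts of higher rank have the same colour.
\end{itemize}

\paragraph{Cutting a Run into Pieces.}
The next lemma is the core of the upper bound.

\begin{lemma}\label{lem:cut}
Let $\sigma$ be reducible. Every accepting run of $\AB$ can be cut into at most $N=4^k\,\poly(k,|\T|)$ consecutive pieces with the following properties.
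\begin{enumerate}
\item For each channel, the pieces $P_1,\dots,P_s$ that send on it and the pieces $Q_1,\dots,Q_s$ that receive from it, listed in order, are equal in number. Moreover, $P_i$ sends exactly the word that $Q_i$ receives.
\item The pieces can be interleaved so that every send is immediately followed by its matching receive.
\end{enumerate}
If $|R_j|+|S_j|\le2$ for all $j$, we can take $N=\poly(k,|\T|)$.
\end{lemma}
\begin{proof}
A \emph{position} is a point between two steps. Let $e$ be a channel that carries $m$ messages, and consider a position in one of its two parts. The \emph{level} of $e$ at this position is the number of earlier steps on $e$ in that part. The position \emph{splits} $e$ if the level is neither $0$ nor $m$. By (F2), a position splits at most one channel of each colour.

We start with cuts at the borders of all parts, and after the last send and the last receive of each channel. Each of these polynomially many cuts is the root of a tree. If a cut splits $e$ at level $i$, and was not itself created via $e$, it gets a child via $e$. The child is the position after the $i$-th step on $e$ in the other part of $e$.

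The parts along a branch form a walk in $H$ whose consecutive edges have different colours. By (F3), no inner vertex of this walk has lower rank than both its neighbours. So the ranks first increase and then decrease, and preludes occur only at the ends. A channel is determined by its colour and its two parts, so by (F3) the graph $H$ has no parallel edges. Hence a node of the tree is determined by the set of main parts on the ascent of its walk, the set on the descent, and the last vertex. Each tree therefore has at most $4^k k(|\T|+1)$ nodes. If $|R_j|+|S_j|\le 2$ for all $j$, each part meets at most two colours. Then a tree consists of at most two branches, each of length $O(k)$.

Cut the run at all nodes of all trees. By construction, each channel is split at the same levels in its two parts. This gives the first property.

For each channel and each $i$, \emph{link} $P_i$ with $Q_i$. By (F2) and the initial cuts, a piece has at most one link of each colour. The links form a forest. Otherwise, take a cycle, and on it a piece whose part has the least rank. Its two links on the cycle have different colours and lead to parts of higher rank, contrary to (F3).

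Now execute all pieces concurrently, performing each send together with its matching receive. Suppose that we get stuck before the end. Then each unfinished piece waits on one of its links. The piece at the other end has the same number of steps left on this link, so it is unfinished too. It waits on a different link, or else the two could proceed. Following the waiting pieces gives an infinite walk that never backtracks, which is impossible in a finite forest. This gives the second property. \qed
\end{proof}

\paragraph{Domain Abstraction.}
As in \cite{AAFG24}, only the relative order of values matters. Replace $\le_0$ by $\le$ and all other gap tests by $<$. If $\D=\mathbb N$, replace it by the non-negative rationals. Every run of the original program is a run of the new one. Conversely, a run of the new program contains finitely many values. Map them increasingly to integers, fixing $0$ and leaving gaps larger than all constants. This yields a run of the original program with the same steps.

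We may thus assume that the domain is dense and that all tests are among $=,\neq,<,\le$. Two valuations that order the variables and $0$ in the same way are then related by an automorphism of the domain. So it suffices to store this order.

\begin{theorem}\label{thm:upper}
Given a program, a target and a reducible schedule of length $k$, reachability is decidable in space $2^{O(k)}\,\poly(|\prog|)$. If $|R_j|+|S_j|\le2$ for all $j$, it is decidable in space $\poly(k,|\prog|)$.
\end{theorem}
\begin{proof}
We guess states $\gamma_0,\dots,\gamma_{N'}$ of $\AB$ with $N'\le N$, where $\gamma_0$ is initial and $\gamma_{N'}$ is in the target after the last part. For each channel, we also guess two increasing lists $P_1,\dots,P_s$ and $Q_1,\dots,Q_s$ of numbers in $\{1,\dots,N'\}$. We then run $N'$ copies of $\AB$ without channels. Copy $p$ starts in $\gamma_{p-1}$ and must end in $\gamma_p$. A send by copy $P_i$ is executed together with a receive of the same message, on the same channel, by copy $Q_i$. No other sends or receives are allowed.

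If $\AB$ has an accepting run, Lemma~\ref{lem:cut} provides successful guesses. Conversely, suppose that all copies succeed, and concatenate their steps in the order $1,\dots,N'$. On each channel, the word received equals the word sent. By (F1), all sends precede all receives. So we have an accepting run of $\AB$.

The guessed states and the copies hold $N\,\poly(k,|\prog|)$ bits and data values, and we store only the relative order of the values. The claim follows from Lemma~\ref{lem:ab} and Savitch's theorem. \qed
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm:schedules}
Let $\Rel$ be ordered. For every schedule $\sigma$, the problem $\sigma$-\reach\ is \pspace\ complete if $\sigma$ is reducible, and undecidable otherwise.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{thm:undec} and~\ref{thm:upper}. For hardness, a single thread with Boolean variables can simulate a linear bounded automaton. \qed
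\end{proof}

For programs without $\arw$, this settles every restriction on the order of operations and updates that is closed under deleting and repeating steps. Such a restriction is a subword closed language over $\T\times\{\text{operation},\text{update}\}$. It is therefore a finite union of products of factors $B^*$ and $\{\varepsilon,b\}$ \cite{ACBJ04}. Closure under repetition lets us replace $\{\varepsilon,b\}$ by $b^*$, so the restriction is a finite union of schedules. If all of them are reducible, reachability is in \pspace. Otherwise, the reductions of Section~\ref{sec:undec} show that it is undecidable.

\begin{theorem}\label{thm:disciplines}
Let $\Rel$ be ordered and let $\K$ be a discipline. Then $\K(k)$-\reach\ is
\begin{enumerate}
\item \pspace\ complete if $\K$ contains no loop, no fork and no join;
\item \expspace\ complete if $\K$ contains no loop, and contains forks or joins but not both;
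\item undecidable otherwise, already for three threads and $k=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\K$ contains no loop, its schedules are loop-free by Lemma~\ref{lem:types}. If it also contains no fork, then $|R_j|\le1$ for all $j$, and we can delete the vertices of $G_\sigma$ in the order $1,\dots,k$. If it contains no join, then $|S_j|\le1$, and we can use the reverse order. So in the first two cases we try all schedules and apply Theorem~\ref{thm:upper}. In the first case, $|R_j|+|S_j|\le2$. The lower bounds come from Theorems~\ref{thm:schedules} and~\ref{thm:hard}.

In the third case, $\K$ admits one of the irreducible schedules
\[
(\{s\},\emptyset)\,(\{t,r\},\{t,s\})
\qquad\text{and}\qquad
(\{s\},\emptyset)\,(\{a,b\},\{s\})\,(\{s\},\{a,b\}).
\]
We apply the reductions of Section~\ref{sec:undec}. For the first schedule, the target is a state of $r$. For the second, the cycle has two stations, and it suffices that $s$ finishes its comparison. \qed
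\end{proof}

\begin{corollary}
Let $\Rel$ be ordered. Then $\MC(k)$-\reach\ and $\PC(k)$-\reach\ are \expspace\ complete, already for three threads. They are \pspace\ complete for two threads, and also for $k=O(\log|\prog|)$. Neither can be solved in space $2^{o(k)}\,\poly(|\prog|)$.
\end{corollary}
\begin{proof}
Neither discipline contains a loop, $\MC$ contains forks but no joins, and $\PC$ contains joins but no forks. With two threads, $|R_j|+|S_j|\le2$. So Theorems~\ref{thm:hard} and~\ref{thm:upper} give the first two claims. A Turing machine that uses space $2^n$ on inputs of length $n$ yields tiling instances of polynomial size with $m=n+O(1)$, and hence $k=O(n)$. The last claim follows from the space hierarchy theorem. \qed
\end{proof}

\section{Context Bounded Analysis with (Dis)-Equality}\label{sec:equality}

Our upper bounds hold for every $\Rel$, but the lower bounds use a strict order. This hypothesis cannot be dropped.

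\begin{theorem}\label{thm:equality}
Let $\Rel=\{=,\neq\}$. Given a program, a target and a loop-free schedule, reachability is in \nexptime. For a discipline $\K$ without loops, $\K(k)$-\reach\ is \nexptime\ complete if $\K$ contains a fork or a join, and \pspace\ complete otherwise.
\end{theorem}
\begin{proof}
Membership in \nexptime\ is proved in Appendix~\ref{app:equality}. The \pspace\ case follows as in Theorem~\ref{thm:disciplines}.

For hardness, we use the tiling problem of Section~\ref{sec:lower} with $h=2^m$, which is \nexptime\ complete \cite{vEB97}. We keep the programs of Theorem~\ref{thm:hard}, implement Boolean variables by comparison with $0$, and use the following streams, adapted from \cite{AAFG24}. To send $a$, the writer writes a nonzero value and then $0$ to $x_a$. To receive $a$, the reader reads a nonzero value and then $0$ from $x_a$.

At most one variable of a stream is nonzero in the memory at any time. So the received word is a subword of the sent word, and it is possible to receive all of it. The intended length of every word is now known in advance, namely $4^m$ or $4^m/2$. Each task counts the letters that it sends and receives, and insists on these lengths. Hence no letter is lost in a run that reaches the target, and the proof of Theorem~\ref{thm:hard} applies. \qed
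\end{proof}

For $\Rel=\{=,\neq\}$, a loop with $r=s$ is undecidable by the two-thread reduction of \cite{AAFG24}. We do not settle loops with three distinct threads for these relations.

\section{Conclusion}

For TSO programs with gap-order tests, we have characterized the schedules under which reachability is decidable, and determined the exact complexity of every decidable discipline. Decidability survives when either the operations or the updates are left unrestricted, at a cost in space that is exponential in the number of contexts only. With (dis)equality tests alone, all loop-free schedules are decidable.

Two questions remain. One is the three-thread loop under (dis)equality. The other is the exact complexity when $k$ is given in binary.

\appendix

\section{Proof of Lemma~\ref{lem:ab}}\label{app:ab}

\paragraph{Preludes.}
An update of $t$ never changes the views of $t$. If $t$ is isolated in context $j$, no other thread changes the memory in this context. So the views of $t$ change only through its own operations.

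A \emph{relaxed run} is like a run that follows $\sigma$, except for the $\arw$ operations of isolated threads. Such an operation tests the view and appends its write to the buffer, and this write must be updated in the same context. In a relaxed run, the operations of an isolated thread can be moved freely within their context, as long as they keep their order and each write precedes its update. They see the same values as before. The other threads see only the updates, which stay in place.

A run becomes a relaxed run if we put an update directly after each $\arw$ of an isolated thread. We can then move the operations of isolated threads to the front of their contexts, thread by thread. Call the result \emph{normal}.

Conversely, take a relaxed run and postpone every operation of an isolated thread as far as possible within its context. A write of such a thread that is issued and updated in the same context is then directly followed by its update. By the FIFO order, the buffer is empty when it is issued. So each relaxed $\arw$ forms a proper $\arw$ together with its update. It therefore suffices to compare $\AB$ with normal relaxed runs.

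\paragraph{The Machine without Deletions.}
Let $\AB^0$ be the variant of $\AB$ that never deletes older entries when it appends to a list. Its accepting runs correspond step by step to the normal relaxed runs that reach the target. The buffer of $t$ is the concatenation of its channels and lists, ordered by due context and then by issuing context, followed by the writes with due context $\infty$. The conditions on updates, on the ends of main parts and on acceptance force the writes to be updated in their due contexts, in FIFO order.

It remains to check that, whenever $t$ executes in context $j$, a variable $x$ is pending exactly if the newest write of $t$ on $x$ is in the buffer. This is clear if $\due(t,x)\neq j$. Let $\due(t,x)=j$. If $t\notin S_j$, the write is in the buffer exactly if $x$ occurs in $L(t,j)$. If $t\in S_j$, then $t\notin R_j$. So $t$ executes before all updates of context $j$, and the write is in the buffer. Hence reads and $\arw$ operations are simulated correctly.

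\paragraph{Deletions.}
Consider a write $w$ of $t$ on $x$ in an accepting run of $\AB^0$, with due context $l$ and $t\in U_l\setminus S_l$. Call $w$ \emph{shadowed} if the next write of $t$ on $x$ is also due in $l$ and is issued before $w$ is updated. Following next writes from a shadowed $w$, we arrive at a first write $w^*$ on $x$ that is not shadowed. It is due in $l$.

Between the updates of $w$ and $w^*$, the variable $x$ is pending for $t$. No other thread executes, because $A_l\subseteq\{t\}$. So the memory cell $x$ is not read during this time, and then it is overwritten. We may thus omit the updates of all shadowed writes. These are exactly the writes that $\AB$ deletes, so we obtain an accepting run of $\AB$.

Conversely, take an accepting run of $\AB$. For each deleted write $w$ of $t$, let $w'$ be the first later write of $t$ that is never deleted. Insert an update of $w$ just before that of $w'$, keeping the inserted updates in program order. The write $w'$ is due in the same context as $w$, and it cannot head the list while $w$ is in it. So $w$ is updated only after the write that deleted it has been issued, which means that $w$ is shadowed.

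At every moment, the newest write on each variable is in its list in one run exactly if it is in the other. So the same variables are pending. By the argument above, the inserted updates are never observed, and we obtain an accepting run of $\AB^0$. \qed

\section{Proof of the Upper-bound in Theorem~\ref{thm:equality}}\label{app:equality}

We turn $\AB$ into a machine with lossy channels, and show that this machine has short runs. Throughout, ``exponential'' means at most $2^{\poly(k,|\prog|)}$.

\paragraph{Lossy Channels.}
Consider an accepting run of $\AB$ and a channel $e=(t,i,j)$ that it uses. The \emph{segment} of $e$ consists of the operations of $t$ from its first to its last send on $e$. All writes in the segment are sent on $e$. It contains no $\arw$ that acts on the memory directly, since some variable is pending throughout.

So, apart from its sends, the segment changes only the \emph{private state} of $t$: its control state, its registers, $\last(t,\cdot)$ and $\due(t,\cdot)$. Only operations of $t$ depend on the private state. In turn, the segment depends on the rest of the machine only when it evaluates a view. A view is determined by the private state and the current \emph{snapshot}, which consists of the memory and, if it exists, the list $L(t,i)$.

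The machine $\AB'$ executes each segment in the receiving part instead. It first guesses which channels are used, and two private states $\alpha_e,\beta_e$ for each used channel $e$. It then behaves like $\AB$, with two changes.
\begin{itemize}
\item In the sending part of $e$, it suspends $t$ exactly once, at a moment when the private state is $\alpha_e$. During the suspension, it may send the current snapshot on $e$ at any time and any number of times. Then $t$ resumes from $\beta_e$, still in the same part. There are no other sends on $e$.
\item In the receiving part, the receives on $e$ are replaced by a copy of $t$ that runs from $\alpha_e$ to $\beta_e$. The copy follows the rules of the sending part, all its writes are due in $j$, and it performs no direct $\arw$. It receives a snapshot from $e$ whenever it evaluates a view, and it stores its writes in the memory at once. The channels of $t$ are still treated in the order of $i$.
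\end{itemize}
A run of $\AB'$ is accepting if it completes all parts, ends in the target, and receives on each channel a subword of the word sent.

An accepting run of $\AB$ gives one of $\AB'$. We send a snapshot whenever a segment evaluates a view, and let the copies write at the moments of the original receives. Conversely, take an accepting run of $\AB'$ and move the operations of each copy back into the suspension, in order. An operation that uses a snapshot is placed at the moment when that snapshot was sent. The writes are sent on $e$, and are received where the copy stored them. This gives an accepting run of $\AB$.

\paragraph{Patterns.}
Let $E$ bound the numbers of parts and of channels of $\AB'$. Let $Q$ be its set of control states, and let $\rho$ be the number of data values in a state. Then $E$, $\rho$ and $\log|Q|$ are polynomial. Since $\Rel=\{=,\neq\}$, the steps of $\AB'$ are invariant under all permutations of $\D$ that fix $0$.

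A set $P\subseteq\D$ \emph{supports} a set $B$ of messages if $B$ is invariant under all permutations that fix $P$ pointwise. A \emph{pattern} is a product of \emph{atoms} $\{\varepsilon,\mu\}$ and $B^*$, where $\mu$ is a message and $B$ is a set of messages. Patterns are closed under subwords.

Fix an accepting run. Going through the parts in order, we define for each channel $e$ a pattern $I_e$ that contains the word sent on $e$. For the current part, form a graph $\Gamma$. A vertex is a state together with one index per incoming channel, which points to an atom of its pattern or past the end. The edges are the steps of the part. A receive must take a message of the indicated atom, and it advances the index if that atom is $\{\varepsilon,\mu\}$. Further edges just advance one index.

The given run of the part is a path in $\Gamma$. List the strongly connected components that it visits, and the edges by which it passes from one to the next. For an outgoing channel $e$, each component contributes to $I_e$ the atom $B^*$, where $B$ is the set of all messages sent on $e$ by edges inside the component. Each connecting edge that sends $\mu$ on $e$ contributes $\{\varepsilon,\mu\}$.

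Suppose that each incoming pattern has at most $\ell$ atoms, and that each starred atom has a support of size at most $s$. The path uses at most $E\ell+1$ index vectors. Fix one of them, and let $P$ consist of $0$ and the supports of the indicated starred atoms, so that $|P|\le Es+1$. The subgraph with this index vector is invariant under the permutations that fix $P$. Its vertices fall into at most $|Q|(|P|+\rho)^\rho$ orbits.

Suppose that a vertex $v$ of this subgraph reaches a vertex $g(v)$ of the same orbit. We can choose $g$ to move only finitely many values, so that it has finite order. Then $g(v)$ reaches $g^2(v)$, and so on, and eventually $v$. So the path visits at most as many components of the subgraph as there are orbits. Moreover, the component of $v$ is invariant under the permutations that fix $P$ and the values in $v$. Hence the new patterns have at most
\[
2(E\ell+1)\,|Q|\,(Es+1+\rho)^\rho
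\]
atoms, and their starred atoms have supports of size at most $Es+1+\rho$. There are at most $E$ parts, so $s$ stays exponential. Each part then multiplies $\ell+1$ by an exponential factor, so $\ell$ stays exponential too.

\paragraph{Short Runs.}
Let $v$ and $v'$ lie in one component. A shortest path from $v$ to $v'$ meets each orbit of the permutations that fix $P$ and the values in $v'$ at most once. Indeed, if it visited $u$ and later $g(u)$, applying $g^{-1}$ to the rest of the path would shorten it. So such a path has exponential length.

We now rebuild the run, from the last part to the first, keeping the states at the borders of the parts. When we treat a part, the later parts already receive words $u_e\in I_e$ on its outgoing channels. Let $d$ be their total length, and factor each $u_e$ according to the atoms of $I_e$. We follow the same components and connecting edges as before. Inside each component we traverse, for each letter assigned to its atoms and in the right order, an edge that sends this letter. We join these edges by shortest paths.

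The new run of the part sends a superword of each $u_e$, and it receives words of the incoming patterns. Its length is at most $d+1$ times an exponential factor. Since there are only polynomially many parts, we end with an accepting run of $\AB'$ of exponential length. After renaming its values to small integers, it can be guessed and checked in exponential time. Together with Lemma~\ref{lem:ab}, this proves membership in \nexptime. \qed

\end{document}
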